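\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\td}[1]{|#1|_{2\pi}}

\title{$\delta$-Complete Decision Procedures for Elementary Functions over the Unbounded Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that $\delta$-complete decision procedures for the elementary functions need no bounds on the variables. For any first-order sentence $\varphi$ in $+,\times,\exp,\sin$ and any rational $\delta>0$, one can decide either that $\varphi$ is false, or that it is true once each application of $\exp$ and $\sin$ is allowed an error of $\delta$ (a relative error for $\exp$). Polynomial constraints remain exact. Quantifiers range over all of $\R$ and may alternate, and Type 2 computable functions on compact boxes may be added. No number-theoretic conjecture is used. For existential sentences the problem is in $\mathsf{NEXP}$, and it is $\exists\R$-complete if the arguments of sine are bounded. Thus approximate exponentiation, with unbounded arguments and arbitrary nesting, is no harder than polynomial arithmetic.
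\end{abstract}

\section{Introduction}

Over the real numbers, the {\em Satisfiability Modulo Theories} (SMT) problem is to determine whether a system of constraints in a given signature has a solution. With polynomials alone it is decidable, and it defines the complexity class $\exists\R$. Adding sine makes it undecidable~\cite{Ric,Mat}. With $\exp$ in place of sine, decidability is known only conditionally, for instance under Schanuel's conjecture~\cite{MW,BG}.

Gao, Avigad and Clarke~\cite{GAC} avoided both obstacles by allowing a one-sided numerical error. For a sentence $\varphi$ and a rational $\delta>0$, a {\em $\delta$-complete} procedure must give a correct answer of one of two kinds:
\begin{itemize}
\item $\mathsf{unsat}$: $\varphi$ is false.
\item $\delta$-$\mathsf{sat}$: a relaxation $\varphi^\delta$ of $\varphi$, with tolerance $\delta$, is true.
\end{itemize}
They proved that such procedures exist for all Type 2 computable functions. For polynomial-time functions with limited nesting, they placed the problem in $\mathsf{NP}$. Both theorems require every variable to lie in a bounded interval, because the proofs sample a finite net. This excludes questions about all times, all inputs or all parameter values. The restriction also looks indispensable, since the zeros of sine encode the integers.

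In this paper we remove the restriction for the elementary functions. We relax each {\em application} of a transcendental function, as a floating-point library does, and we do not relax polynomial constraints at all.

First, we prove that the resulting problem is decidable for the whole first-order theory of $\R$ with $+,\times,\exp,\sin$, together with any computable functions on compact boxes (Theorem~\ref{thm:dec}). This contains the decidability theorem of~\cite{GAC}. The location of the errors matters: if a composite such as $t\cdot\sin x$ receives only a single absolute error, the unbounded problem is undecidable (Proposition~\ref{prop:undec}).

Next, we bound the complexity of the existential case, with no limit on nesting (Theorem~\ref{thm:comp}). Although solutions can be towers of exponentials, the problem is in $\mathsf{NEXP}$. If the arguments of sine are bounded and the additional functions are polynomial-time, it is $\exists\R$-complete. The two theorems share one equidistribution lemma and are otherwise proved independently.

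{\em Related Work.} The $\delta$-completeness theorems known to us all assume bounded variables. They cover bounded quantifier alternation~\cite{GAC2,KSG}, the {\sf ksmt} calculus~\cite{BKKM}, and the approximate axiomatization of Platzer and Qian~\cite{PQ}; quasi-decidability~\cite{FRZ} makes the same assumption. For arbitrary computable functions it cannot be dropped~\cite{GAC2}. Perturbing each function value while keeping the arithmetic exact is also the approach of~\cite{PQ}. Incremental linearization~\cite{CGIRS} and the recent MCSAT procedure of~\cite{GLM} accept unbounded input, but are incomplete.

Several of our tools are borrowed. The chain of logarithms in Lemma~\ref{lem:ext} is adapted from van den Dries, Macintyre and Marker~\cite{DMM}, whose work builds on Ressayre's~\cite{Res}. Treating an additive character approximately, with equidistribution along curves as an axiom scheme, is Hrushovski's method for finite fields~\cite{Hru}. Peterzil and Starchenko~\cite{PS} describe the closures of semialgebraic sets in tori. Lemma~\ref{lem:ft} is due to Frank and Tardos~\cite{FT}.

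Section~\ref{sec:smt} fixes the language and the background. Section~\ref{sec:dec} proves decidability, Section~\ref{sec:comp} proves the complexity bounds, and Section~\ref{sec:app} gives applications.

\section{SMT with Elementary Functions}\label{sec:smt}

\subsection{Basics of Computable Analysis and Real Algebra}

We write $\|\cdot\|$ for the maximum norm, and $\td{\theta}$ for the distance in this norm from $\theta\in\R^m$ to $2\pi\Z^m$. Logarithms and exponentials of vectors are taken coordinatewise.

\begin{proposition}[\cite{Ko}]\label{prop:ko}
Let $f$ be Type 2 computable on a compact rational box. There is a computable function $m_f$ such that $\|x-x'\|<2^{-m_f(i)}$ implies $|f(x)-f(x')|<2^{-i}$, and $f$ can be evaluated at rational points to any given precision $2^{-i}$. If $f$ is $\mathsf P$-computable ($\mathsf{PSPACE}$-computable), then $m_f$ can be taken polynomial, and evaluation takes polynomial time (space).
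\end{proposition}

\begin{proposition}[{\cite[Theorem 14.16]{BPR}}]\label{prop:qe}
Fix the number of quantifier blocks. A formula over $\R$ with $k$ variables and $s$ polynomials of degree at most $d\ge2$ is equivalent to a quantifier-free formula with at most $\Delta$ polynomials of degree at most $\Delta$. Here $\Delta=(sd)^{\poly(k)}$ does not depend on the coefficients.

If the coefficients are integers of absolute value at most $h\ge2$, then each new polynomial has integer coefficients whose absolute values sum to at most $h^\Delta$, and the new formula can be computed in time $(\Delta\log h)^{O(1)}$.
\end{proposition}

We use two more standard facts. Suppose the graph of a function $f$ on an interval is given by a quantifier-free formula with at most $\Delta$ polynomials of degree at most $\Delta$. By cylindrical decomposition and B\'ezout's theorem, removing $\Delta^{O(1)}$ points leaves intervals on which $f$ is $C^2$ and $f'$ is monotone. Also, if $f$ is $C^2$ on an interval, with $f'$ monotone and $|f'|\ge\omega>0$, then $|\int e^{if}|\le4/\omega$. This is {\em van der Corput's estimate}~\cite[Chapter VIII]{Ste}.

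The next lemma is a quantitative form of Weyl's criterion.

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $L\ge\max(m,3)$, $K=2^{5L}$ and $\zeta=\frac12(2K+1)^{-m}$. Let $\theta$ be a random vector in a linear subspace $W\subseteq\R^m$. Suppose that $|\mathbb E\,e^{ik\cdot\theta}|\le\zeta$ for every $k\in\Z^m$ with $\|k\|\le K$ that is not orthogonal to $W$. Then for every $\tau\in W$, we have $\td{\theta-\tau}\le2^{-L}$ with positive probability.
\end{lemma}
\begin{proof}
Write $F(\phi)=\prod_l\cos^{2K}(\phi_l/2)=\sum_{\|k\|\le K}c_ke^{ik\cdot\phi}$. The $c_k$ are nonnegative and sum to $1$. The largest is $c_0$, so $c_0\ge2\zeta$. A frequency $k$ orthogonal to $W$ contributes exactly $c_k$ to $\mathbb E\,F(\theta-\tau)$, and the others contribute at most $\zeta$ in total absolute value. Hence $\mathbb E\,F(\theta-\tau)\ge\zeta$. But $\td\phi>2^{-L}$ implies $F(\phi)\le\exp(-K2^{-2L}/4)<\zeta$.\qed
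\end{proof}

\subsection{Unbounded Sentences over $\R_\F$}

Let $\F$ be a finite set of Type 2 computable functions, each defined on a compact rational box. Let $\R_\F$ be the ordered field of reals with $\exp$ and $\sin$ on the whole line, and with the functions of $\F$, extended by $0$.

\begin{definition}[Standard Form]
A formula is in standard form if it is built with $\wedge,\vee,\exists,\forall$ from the following atoms:
\begin{itemize}
\item $p\circ0$, where $p$ is a polynomial term with rational coefficients and $\circ\in\{<,\le,=,\ne\}$;
\item $y=\exp(x)$ and $y=\sin(x)$, where $x$ and $y$ are variables;
\item $x\in\dom(f)\wedge y=f(x)$, where $f\in\F$ and $x$ is a tuple of variables.
\end{itemize}
It is $\Sigma_1$ if $\forall$ does not occur. The quantifiers range over $\R$.
\end{definition}

Every first-order formula over $\R_\F$ can be put in standard form in polynomial time. Push negations to the atoms. Then repeatedly replace an atom $\psi(g(t))$ by $\exists x\exists y\,(x=t\wedge y=g(x)\wedge\psi(y))$, splitting off the case $x\notin\dom(g)$ by a disjunction when $g\in\F$. Existential sentences become $\Sigma_1$. Logarithms, real powers, and the other trigonometric functions and their inverses are all expressible.

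\section{The Unbounded $\delta$-SMT Problem}\label{sec:dec}

\begin{definition}[$\delta$-Weakening]
Let $\varphi$ be in standard form and $\delta\in\Q^+$. The formula $\varphi^\delta$ is obtained by replacing
\begin{align*}
y=\exp(x)&\quad\text{with}\quad y>0\wedge|\log y-x|\le\delta,\\
y=g(x)&\quad\text{with}\quad|y-g(x)|\le\delta\qquad(g\in\F\cup\{\sin\}).
\end{align*}
Polynomial atoms and the conditions $x\in\dom(f)$ are unchanged.
\end{definition}

\begin{definition}[$\delta$-Decision and $\delta$-SMT]
The $\delta$-decision problem takes a sentence $\varphi$ in standard form and $\delta\in\Q^+$. An answer $\mathsf{unsat}$ is correct if $\varphi$ is false, and an answer $\delta$-$\mathsf{sat}$ is correct if $\varphi^\delta$ is true. The $\delta$-SMT problem is the restriction to $\Sigma_1$-sentences.
\end{definition}

Since $\varphi$ implies $\varphi^\delta$, a correct answer always exists. To recover the bounded problem of~\cite{GAC}, put the function of each atom $f(x)=0$ into $\F$ and write the atom as $\exists y\,(y=f(x)\wedge y=0)$. Its weakening is then $|f(x)|\le\delta$, as in~\cite{GAC}. On unbounded domains, composites cannot be treated in this way, as a variant of Richardson's argument~\cite{Ric} shows.

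\begin{proposition}\label{prop:undec}
If atoms $t\sin x=0$ are allowed and are weakened to $|t\sin x|\le\delta$, then $\delta$-SMT is undecidable for every $\delta\le1$.
\end{proposition}
\begin{proof}
Given an integer polynomial $p$ of degree $d$, compute $C\ge1$ such that $|p(x)-p(x')|\le C(1+\|x\|)^d\|x-x'\|$ whenever $\|x-x'\|\le1$. Consider the system
\begin{gather*}
p(x)=0,\qquad 3\le\varpi\le4,\qquad t\ge2C\big(2+\textstyle\sum_ix_i^2\big)^{d+1},\\
t\sin\varpi=0,\qquad t\sin(\varpi x_i)=0\ \text{ for all }i.
\end{gather*}
It is satisfiable if $p$ has an integer zero. In a solution of its weakening, $|\varpi-\pi|\le2/t$ and each $\varpi x_i$ is within $2/t$ of $\pi\Z$. So $x$ is within $(1+\|x\|)/t$ of an integer point $x'$. Then $|p(x')|\le1/2$, so $p(x')=0$. A procedure would therefore decide Hilbert's tenth problem, contradicting~\cite{Mat}.\qed
\end{proof}

To prove decidability, we give a recursively enumerable theory $T$, true in $\R_\F$, whose models agree with one another up to arbitrarily small errors. Add a symbol for cosine and write $E(x)=\cos x+i\sin x$. The axioms of $T$ are:
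\begin{itemize}
\item[(T1)] The axioms of real closed fields.
\item[(T2)] $\exp$ is an increasing isomorphism from the additive group onto the positive multiplicative group, and $\exp(x)\ge1+x$.
\item[(T3)] $E(x+y)=E(x)E(y)$, $|E(x)|=1$, and $|E(x)-1-ix|\le x^2$.
\item[(T4)] For $f\in\F$, $i\in\mathbb N$ and rational $\tilde x\in\dom(f)$, with $\tilde y$ the computed $2^{-i}$-approximation of $f(\tilde x)$: if $x\in\dom(f)$ and $\|x-\tilde x\|<2^{-m_f(i)}$, then $|f(x)-\tilde y|\le2^{1-i}$.
\item[(T5)] For $m,L,K,\zeta$ as in Lemma~\ref{lem:equi}, and each ordered-ring formula with parameters: suppose the formula defines a $C^2$ curve $\gamma=(\gamma_1,\dots,\gamma_m)$ on an interval of length $4/\zeta$, and $(k\cdot\gamma)'$ is monotone and of absolute value at least $1$ for all integer vectors $k$ with $0<\|k\|\le K$. Then for every $\tau$ there is an $s$ in the interval with $|E(\gamma_l(s))-E(\tau_l)|\le2^{-L}$ for all $l$.
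\end{itemize}
Scheme (T5) holds in $\R$ by van der Corput's estimate and Lemma~\ref{lem:equi}, applied to $\gamma(s)$ with $s$ uniform.

Fix two $(2^{\aleph_0})^+$-saturated models $\cM$ and $\cN$ of $T$. In each, let $\cO$ be the ring of finite elements, $\mm$ the ideal of infinitesimals, $v$ the associated valuation, and $\st:\cO\to\R$ the standard part. We write $a\equiv b$ for $a-b\in\mm$. We identify $\R$ with a maximal archimedean subfield of each model, so that $\cO=\R+\mm$.

By (T2), $(1+x/n)^n\le\exp(x)\le(1-x/n)^{-n}$ for integers $n>|x|$. By (T3), $E(x)=E(x/n)^n$. With (T4), it follows that $\st$ commutes with $\exp$ and $E$ on $\cO$, and with each $f\in\F$ on its box. Thus $\log(1+\mm)=\mm$, and $\log y$ is finite exactly when $v(y)=0$. For positive infinite $y$ we have $(\log y)/y\in\mm$, because $\exp(x)\ge(1+x/2)^2$ for $x\ge0$. Finally, $\chi=\st\circ E$ is a homomorphism to the unit circle that is trivial on $\mm$.

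Call a subfield {\em small} if it is real closed, contains $\R$, and has cardinality $2^{\aleph_0}$. For small $A$, let $A\ang{x}$ be the real closure of $A(x)$. We need two standard facts about valuations (compare~\cite[Section 3]{DMM}).
\begin{itemize}
\item[(V1)] If $v(A\ang x)\ne v(A)$, then $v(x-a)\notin v(A)$ for some $a\in A$. If $v(A\ang x)=v(A)$, every positive element of $A\ang x$ is $c(1+\mu)$ with $c\in A$ and $\mu\in\mm$.
\item[(V2)] If $y_0,y_1,\ldots>0$ have values that are $\Q$-linearly independent over $v(A)$, then every positive element of $A\ang{y_0,y_1,\dots}$ is a finite product $c\prod_ly_l^{q_l}(1+\mu)$, with $c\in A$, $q_l\in\Q$ and $\mu\in\mm$.
\end{itemize}
Both hold because the value group of a real closure is the divisible hull of the original one, and the residue field is always $\R\subseteq A$. For (V1), factor polynomials in $x$ into linear and quadratic factors.

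\begin{definition}[Phase Maps and Good Maps]
A phase map is an isomorphism $j:A\to A'$ between small subfields of $\cM$ and $\cN$ that fixes $\R$ and satisfies $\chi\circ j=\chi$. It is good if for every positive $a\in A$ there is $b\in A$ with $\log a\equiv b$ and $\log j(a)\equiv j(b)$.
\end{definition}

The identity on $\R$ is good, and the inverse of a good map is good.

\begin{lemma}\label{lem:one}
Let $j:A\to A'$ be a phase map and $x\in\cM\setminus A$. Then $j$ extends to a phase map on $A\ang x$. Suppose moreover that $x>0$, that $v(x)\notin v(A)$, and that $x'\in\cN$ realizes the image under $j$ of the cut of $x$ in $A$. Then the extension can be chosen with $j(x)/x'\in1+\mm$.
\end{lemma}
\begin{proof}
If $x'$ is not given, choose it by saturation. Any $x''$ in the cut of $x'$ determines an extension of $j$ to an ordered-field isomorphism with $x\mapsto x''$. The elements of $A\ang x$ are the values $g(x)$ of functions semialgebraic over $A$, and the extension sends $g(x)$ to $g^j(x'')$, where $g^j$ is the corresponding function over $A'$. By saturation, it suffices to satisfy finitely many of the equations $\chi(g^j(x''))=\chi(g(x))$ up to a given positive real error, with $x''/x'\in1+\mm$ in the second case.

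These finitely many values $g(x)$ generate a free abelian subgroup of the $\Q$-vector space $A\ang x/(A+\mm)$. Let $g_1(x),\dots,g_m(x)$ represent a basis, and now write $g=(g_1,\dots,g_m)$. Every extension of $j$ preserves $\chi$ on $A+\mm$. So it suffices to satisfy the equations for $g_1,\dots,g_m$ within $2^{-L}$, for any given large $L$. If $m=0$, take $x''=x'$.

Otherwise, for $0<\|k\|\le K$ we have $k\cdot g(x)\notin A+\mm=A+\cO$. Hence, on an interval defined over $A$ and containing $x$, the map $g$ is $C^2$ and no $(k\cdot g)'$ vanishes. Among these functions $k\cdot g$, let $h$ be one with $|h'(x)|$ least. Put $s_0=h(x)$ and $\gamma=g\circ h^{-1}$. Then $|(k\cdot\gamma)'(s_0)|\ge1$ for all these $k$. Since $s_0\notin A$, there is an interval around $s_0$, defined over $A$, on which every $(k\cdot\gamma)'$ is monotone and of absolute value at least $1$.

The point $s_0'=h^j(x')$ is not in $A'+\cO$. So all of $[s_0',s_0'+4/\zeta]$ lies in the cut of $s_0'$ over $A'$, and (T5) applies to $\gamma^j$ there. It yields an $s$ in this interval with $|\chi(\gamma_l^j(s))-\chi(g_l(x))|\le2^{-L}$ for all $l$. Take $x''=(h^j)^{-1}(s)$, which lies in the cut of $x'$.

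In the second case, $A\ang{s_0}=A\ang x$ has a larger value group than $A$. By (V1) and (V2), $h(x)-a\in cx^q(1+\mm)$ for some $a,c\in A$ and rational $q\ne0$. This relation depends only on the cut, so it transfers to both $x'$ and $x''$. Now $s_0'-j(a)$ is infinite and $s-s_0'$ is finite. Hence $(x''/x')^q\in1+\mm$, and so $x''/x'\in1+\mm$.\qed
\end{proof}

\begin{lemma}[Extension]\label{lem:ext}
For every good map $j:A\to A'$ and every $x\in\cM$, some good extension of $j$ has $x$ in its domain.
\end{lemma}
\begin{proof}
We build a chain starting from $x_0=x$. Given $x_n$, stop if $v(A\ang{x_n})=v(A)$. Otherwise use (V1) to write
\[x_n=a_n+\sigma_ny_n,\qquad a_n\in A,\quad\sigma_n=\pm1,\quad y_n>0,\quad v(y_n)\notin v(A).\]
If $\log y_n\in A+\mm$, choose $x_{n+1}\in A$ with $x_{n+1}\equiv\log y_n$; the chain then stops at $x_{n+1}$. If not, put $x_{n+1}=\log y_n$.

Whenever $y_n$ is defined and $n\ge1$, we have $x_n\notin A+\mm$ and $v(y_n)\neq0$, so $y_n$ is infinite. Also $y_n\le2|x_n|$, since $a_n$ and $y_n$ have different values. Thus $y_{n+1}\le2\log y_n<y_n$ for $n\ge1$.

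If the chain stops, first adjoin its last element $x_n$ to $A$ by Lemma~\ref{lem:one}, unless it is already there. The extension is good by (V1), and the value group is unchanged. Rename it $j:A\to A'$. If $n=0$, we are done.

\smallskip\noindent{\em Claim.} If $y_n$ is defined, then $v(y_0),\dots,v(y_n)$ are linearly independent over $v(A)$, and $j$ extends to a phase map on $A\ang{y_0,\dots,y_n}$ such that
\begin{equation}\label{eq:log}
\log j(y_l)\equiv j(x_{l+1})
\end{equation}
for all $l<n$, and also for $l=n$ if $y_n$ is the last of the $y$'s.
\smallskip

We adjoin $y_n,y_{n-1},\dots,y_0$ in this order. For positive $c\in A$, let $\hat c\in A$ satisfy $\log c\equiv\hat c$ and $\log j(c)\equiv j(\hat c)$.

If $y_n$ is not the last, adjoin it by the first part of Lemma~\ref{lem:one}. If it is the last, then $x_{n+1}\in A$, and we put $y'=\exp(j(x_{n+1}))$. For positive $c\in A$, the element $x_{n+1}-\hat c\equiv\log(y_n/c)$ is infinite. Its image under $j$ is congruent to $\log(y'/j(c))$. So $y'$ realizes the image of the cut of $y_n$, and the second part of Lemma~\ref{lem:one} gives \eqref{eq:log} for $l=n$.

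Now suppose $j$ has been extended to $C=A\ang{y_{l+1},\dots,y_n}$. By (V2), a positive $d\in C$ has the form $c\prod_{i>l}y_i^{q_i}(1+\mu)$. Therefore
\[\log(y_l/d)\equiv\big(a_{l+1}-\hat c+\sigma_{l+1}y_{l+1}\big)-\sum_{i>l}q_i\log y_i.\]
The bracket has absolute value at least $y_{l+1}/2$, because $v(y_{l+1})\notin v(A)$. The sum is infinitesimal relative to $y_{l+1}$, because $1<y_i\le y_{l+1}$ and $y_{l+1}$ is infinite. So $\log(y_l/d)$ is infinite and has the sign of the bracket. In particular $v(y_l)\notin v(C)$.

Put $y'=\exp(j(x_{l+1}))$. The same computation in $\cN$ shows that $\log(y'/j(d))$ has the sign of the image of the bracket. So $y'$ realizes the image of the cut of $y_l$ in $C$, and Lemma~\ref{lem:one} extends $j$ to $C\ang{y_l}$ with \eqref{eq:log}. This proves the claim.

If the chain is finite, apply the claim to the last $y_n$. If it is infinite, consider the requirements on $(j(y_0),j(y_1),\dots)$ that they define a phase map extending $j$ and satisfy \eqref{eq:log} for all $l$. They form a set of formulas over $A'$, which is finitely satisfiable by the claim and so is realized in $\cN$.

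In both cases we have a phase map on $A\ang{y_0,y_1,\dots}$, a field containing $x$. It is good: by (V2) and \eqref{eq:log}, for $a=c\prod_ly_l^{q_l}(1+\mu)$ we can take $b=\hat c+\sum_lq_lx_{l+1}$.\qed
\end{proof}

\begin{theorem}[Decidability]\label{thm:dec}
The $\delta$-decision problem over $\R_\F$ is decidable, with no bounds on the variables and with arbitrary quantifier alternation. In particular, unbounded $\delta$-SMT is decidable. The algorithm is uniform in the machines computing $\F$.
\end{theorem}
\begin{proof}
We show by induction on $\psi$ in standard form that, for every good map $j$ and every tuple $a$ in its domain,
\[\cM\models\psi(a)\quad\Longrightarrow\quad\cN\models\psi^\delta(j(a)).\]
Polynomial atoms are preserved because $j$ is an isomorphism of ordered fields. If $y=\exp(x)$, take $b$ with $x=\log y\equiv b$ and $\log j(y)\equiv j(b)$; then $\log j(y)\equiv j(x)$. If $y=\sin(x)$, then $\st\,j(y)=\st\,y=\mathrm{Im}\,\chi(x)=\mathrm{Im}\,\chi(j(x))$, so $j(y)\equiv\sin j(x)$. If $x\in\dom(f)$ and $y=f(x)$, then $j(x)\in\dom(f)$, and both $j(y)$ and $f(j(x))$ have standard part $f(\st\,x)$.

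The connectives are immediate. For $\exists$, apply Lemma~\ref{lem:ext} to $j$ and a witness in $\cM$. For $\forall$, apply it to $j^{-1}$ and an arbitrary element of $\cN$.

Every model of $T$ has a $(2^{\aleph_0})^+$-saturated elementary extension, and the identity on $\R$ is good. So if a sentence $\varphi$ holds in some model of $T$, then $\varphi^\delta$ holds in all of them. By the completeness theorem,
\[T\vdash\neg\varphi\qquad\text{or}\qquad T\vdash\varphi^\delta.\]
The algorithm enumerates proofs from $T$ until it finds one of the two, and answers accordingly. The answer is correct because $T$ is true in $\R_\F$.\qed
\end{proof}

\section{Complexity of Unbounded $\delta$-SMT}\label{sec:comp}

Proof search gives no time bound, so for $\Sigma_1$-sentences we give a different algorithm. It looks for a point at which large exponentials are only required to be large, and the large parts of the arguments of sine are not assigned phases. The main work is to repair such a point, one scale at a time.

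\subsection{Scaled Solutions}

\begin{definition}[Core Systems]
A core system consists of a tolerance $\varepsilon=2^{-\ell}$, a target $\tau\in\Q^m\cap[0,7]^m$, and a conjunction $\sigma$ of polynomial atoms of degree at most $2$ with integer coefficients. Its variables include disjoint tuples $x,y$ of length $n\ge m$ and $\theta$ of length $m$. The pairs $(x_i,y_i)$ with $i\le m$ are spare: they do not occur in $\sigma$. We assume $3(n+2)\varepsilon\le1$.

A solution is a point satisfying $\sigma$, $y=\exp(x)$ and $\td{\theta-\tau}\le\varepsilon$.
\end{definition}

Let $L\ge3$ bound $\ell$, the number of variables, and the length of $\sigma$. Take $K$ and $\zeta$ from Lemma~\ref{lem:equi}. We choose the following integers in order; all are $2^{\poly(L)}$.
\begin{itemize}
\item $D\ge2$ is the bound $\Delta$ of Proposition~\ref{prop:qe} for existential formulas of degree $2$ with $10L$ variables and $20L^2$ atoms.
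\item $N=5D$, $M=N^2$ and $V=(4M)^L$.
\item $N_0$ bounds the number of intervals in Step 2 of Lemma~\ref{lem:level}. It depends only on $L$ and $V$.
\item $G$ satisfies $G\ge2MV$, $G\ge32N_0VL^2K2^L/\zeta$ and $G^{L+1}\le2^G$.
\end{itemize}
The choices are not circular because $D$ and $N_0$ do not depend on the coefficients of the formulas concerned.

\begin{definition}[Scaled Solutions]
A scaled solution with $r\le n$ levels and error $\eta$ has the following discrete data:
\begin{itemize}
\item nonzero vectors $v_1,\dots,v_r\in\Z^n$ with $\|v_j\|\le V$;
\item a set $P\subseteq\{1,\dots,m\}$ and nonzero $u_i\in\Z^m$ with $\|u_i\|\le G^m$, for $i\in P$.
\end{itemize}
For each $i\in P$, the sequence $v_{1i},\dots,v_{ri}$ must have a last nonzero term, and this term must be positive. Its position is the level of $i$.

The real data are a point satisfying $\sigma$, a number $B\ge G$, vectors $a\in\R^n$, $w\in\R_{>0}^n$, $b\in\R^m$, and numbers $\lambda_j,z_j$ for $1\le j\le r$, such that:
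\begin{itemize}
\item[(S1)] $x=a+\sum_j\lambda_jv_j$, \ $y_i=w_i\prod_jz_j^{v_{ji}}$ for all $i$, \ and $\theta=b+\sum_{i\in P}y_iu_i$.
\item[(S2)] $\lambda_j\ge2M\|v_{j-1}\|\lambda_{j-1}$ for $j\ge2$, and $y_{i'}\ge G\|u_i\|y_i$ for $i<i'$ in $P$.
\item[(S3)] $\|a\|\le B$, \ $\|b\|\le2^B$, \ and $\lambda_1\ge MB$.
\item[(S4)] $z_1\ge2^{MB}$, \ $z_j\ge z_{j-1}^{M\|v_{j-1}\|}$ for $j\ge2$, \ and $z_j\ge\lambda_j^M$ for all $j$.
\item[(S5)] $\|a-\log w\|\le\eta$, and $\td{b+s-\tau}\le\eta$ for some $s\in\spn\{u_i:i\in P\}$.
\end{itemize}
\end{definition}

Nothing here says that $z_j$ is close to $e^{\lambda_j}$. When $r=0$, however, the conditions on $\lambda_1,z_1$ are void and $P$ is empty, so $\|x-\log y\|\le\eta$ and $\td{\theta-\tau}\le\eta$. We will use that $e^\lambda\ge\lambda^M$ for $\lambda\ge2M^2$, and hence for $\lambda\ge MG$.

\begin{lemma}[\cite{FT}]\label{lem:ft}
Let $Q\ge2$ be an integer. Every $x\in\R^n$ is a sum $\sum_{j\le r}\lambda_jv_j$ with $r\le n$, $\lambda_j>0$, $v_j\in\Z^n$ and $0<\|v_j\|\le Q^n$, such that
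\[\Big\|\sum_{l\le j}\lambda_lv_l\Big\|=\lambda_j\|v_j\|\quad(j\le r),\qquad\lambda_{j+1}\ge Q\lambda_j\|v_j\|\quad(j<r).\]
\end{lemma}
\begin{proof}
Let $x\ne0$. Dirichlet's theorem gives an integer $1\le q\le Q^n$ and $v\in\Z^n$ within $1/Q$ of $qx/\|x\|$. The coordinates $0$ and $\pm q$ of this vector are matched exactly, so $\|v\|=q$. Put $\lambda=\|x\|/q$. Then $x-\lambda v$ has smaller support than $x$ and norm at most $\lambda/Q$. Make $\lambda v$ the last term and use induction on the support.\qed
\end{proof}

\begin{lemma}\label{lem:scale}
If a core system has a solution, then it has a scaled solution with error $\varepsilon$ in which $w=\exp(a)$ and $B$ is an integer at most $16MGV$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ft} to $\theta$ with $Q=G$, and store the coefficients in the spare variables. Thus $\theta=\sum_{i\le p}y_iu_i$ with $p\le m$, and we set $x_i=\log y_i$ for $i\le p$. Next apply Lemma~\ref{lem:ft} to $x$ with $Q=4M$. Let $a$ be the sum of the terms with $\lambda_j<4MG$, and renumber the remaining terms from $1$. With $A=\max(G,\|a\|)$, we have $A\le4MGV$ and $\lambda_1\ge4MA$. Put $w=\exp(a)$, $z_j=e^{\lambda_j}$ and $B=\lceil3A\rceil\le4A$.

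Let $P$ consist of the $i\le p$ for which $v_{1i},\dots,v_{ri}$ has a positive last nonzero term, and let $b=\sum_{i\le p,\,i\notin P}y_iu_i$. In $\sum_j\lambda_jv_{ji}$ the last nonzero term dominates. So the indices outside $P$ have $y_i\le e^A$, and $\|b\|\le mG^me^A\le2^{3A}$. This gives (S1)--(S3). Condition (S4) follows from (S2), (S3) and $z_j=e^{\lambda_j}$. For (S5) take $s=\theta-b$.\qed
\end{proof}

\subsection{Eliminating a Level}

\begin{lemma}\label{lem:level}
If a core system has a scaled solution with $r\ge1$ levels and error $\eta\le1$, then it has one with $r-1$ levels and error $\eta+3\varepsilon$.
\end{lemma}
\begin{proof}
Write $a^*,w^*,b^*,\lambda_1^*$ for the given values of $a,w,b,\lambda_1$. Put $H=\max(2^B,\lambda_1^*)$, $h=H^{10}$ and $q=\lceil e^{3B}\rceil$.

\smallskip\noindent{\bf Step 1: moving $z_1$.} Enclose $\lambda_1^*$ and each coordinate of $a^*,w^*,b^*$ in an interval $[\beta/q,(\beta+1)/q]$ with $\beta\in\Z$. Since $\|\log w^*\|\le B+1$, every point of the interval around $w_i^*$ is within a factor $1\pm e^{-B}$ of $w_i^*$.

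Let $\Theta(c_1,\dots,c_n,R_2,\dots,R_r)$ say that there exist a point satisfying $\sigma$ and values $a,w,b,\lambda_1,\dots,\lambda_r$ such that:
\begin{itemize}
\item $x=a+\sum_j\lambda_jv_j$, \ $y_i=w_ic_i$ for all $i$, \ and $\theta=b+\sum_{i\in P}y_iu_i$;
\item (S2) holds, and $\lambda_j\le R_j$ for $j\ge2$;
\item $a,w,b,\lambda_1$ lie in the chosen intervals.
\end{itemize}
This formula has degree $2$ and integer coefficients at most $h$ in absolute value. So it is equivalent to a quantifier-free formula whose polynomials have degree at most $D$ and absolute coefficient sum at most $h^D$.

Only now do we substitute $c_i=\prod_jz_j^{v_{ji}}$. Each polynomial becomes a Laurent polynomial in
\[(t_1,\dots,t_{2r-1})=(z_1,R_2,z_2,\dots,R_r,z_r),\]
with integer coefficients of absolute sum at most $h^D$. The exponents of $t_l$ are at most $Dd_l$ in absolute value, where $d_l=\|v_j\|$ if $t_l=z_j$, and $d_l=1$ otherwise. Put $t_0=h$ and $d_0=1$. Call the sequence {\em admissible} if $t_l\ge t_{l-1}^{Nd_{l-1}}$ for all $l\ge1$. In that case $\prod_{0\le l'<l}t_{l'}^{d_{l'}}\le t_l^{2/N}$.

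Order monomials lexicographically, starting from the last variable. In a nonzero Laurent polynomial as above, take a monomial whose highest difference from the leading one is at $t_l$. At an admissible sequence, its ratio to the leading monomial is at most
\[t_l^{-1}\prod_{1\le l'<l}t_{l'}^{2Dd_{l'}}\ \le\ h^{-D}\,t_l^{-1+4D/N}\ <\ h^{-D}.\]
So the polynomial has the sign of its leading coefficient. Hence $\Theta$ has the same truth value at all admissible sequences. That value is {\em true}: by (S4), the given $z_j$ with $R_j=z_j^{1/N}$ form an admissible sequence, and the given scaled solution is a witness.

Put $Z=e^{\lambda_1^*}$ and $J=[Z,(1+\varepsilon/V)Z]$. By (S3), $Z\ge H^M\ge h^N$. Choose new values $R_2,z_2,\dots,R_r,z_r$, one after another, so large that the sequence is admissible for every $z_1=t\in J$, and that
\begin{equation}\label{eq:big}
z_2\ge2^{2MV(\lambda_1^*+1)},\qquad z_j\ge R_j^M\ \ (j\ge2),\qquad z_j\ge z_{j-1}^{M\|v_{j-1}\|}\ \ (j\ge3).
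\end{equation}
Then $\Theta$ has a witness for every $t\in J$.

\smallskip\noindent{\bf Step 2: adjusting the phases.} Let $I\subseteq P$ be the set of indices of level $1$. In a witness for $t$, we have $y_i=w_it^{v_{1i}}$ for $i\in I$. So the tuples $(y_i)_{i\in I}$ of these witnesses form a nonempty bounded set. Let $g(t)$ be the lexicographically least point of its closure.

Let $k\in\Z^m$ satisfy $\|k\|\le K$ and $k\cdot u_i\ne0$ for some $i\in I$. Put $f(t)=\sum_{i\in I}g_i(t)\,k\cdot u_i$. We claim that
\begin{equation}\label{eq:mean}
\Big|\frac1{|J|}\int_Je^{if(t)}\,dt\Big|\le\zeta.
\end{equation}
The graph of $f$ is defined by a formula with a fixed number of quantifier blocks, $O(L)$ variables, and $O(L^2)$ real polynomials of degree $O(V)$. By Proposition~\ref{prop:qe} and the fact following it, $J$ splits, up to finitely many points, into at most $N_0$ intervals on which $f$ is $C^2$ and $f'$ is monotone.

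Let $i$ be the largest index in $I$ with $k\cdot u_i\ne0$. Put $d=v_{1i}\in[1,V]$ and $C=(k\cdot u_i)w_i^*Z^d$, so that $|C|\ge e^{-B-1}Z\ge G$. By (S2), the other terms of $f$ sum to at most $(m^2K/G)g_i$ in absolute value. Also, $g_i(t)$ is within a factor $1\pm1/G$ of $w_i^*t^d$. For $1\le\xi\le1+\varepsilon/V$ we have $\xi^d\le2$, so the function $\phi(\xi)=f(Z\xi)/C$ satisfies
\[|\phi(\xi)-\xi^d|\le\rho,\qquad\text{where }\rho=6m^2K/G.\]
Each of the $N_0$ intervals splits into a subinterval where $\phi'<1/2$ and one where $\phi'\ge1/2$. On the first, $\xi^d-\phi(\xi)$ increases at rate at least $1/2$, so its length is at most $4\rho$. On the second, $|\int e^{iC\phi}|\le8/G$ by van der Corput's estimate. The left side of \eqref{eq:mean} is therefore at most
\[(V/\varepsilon)N_0(4\rho+8/G)\le32N_0Vm^2K/(\varepsilon G)\le\zeta.\]

Now take $t$ uniform in $J$ and $s_i$ uniform in $[0,2\pi]$ for $i\in P\setminus I$, all independent. The random vector $\sum_{i\in I}g_i(t)u_i+\sum_{i\in P\setminus I}s_iu_i$ lies in $W=\spn\{u_i:i\in P\}$. Let $\|k\|\le K$, with $k$ not orthogonal to $W$. If $k\cdot u_i\ne0$ for some $i\in P\setminus I$, the Fourier coefficient at $k$ vanishes. Otherwise it is at most $\zeta$ in absolute value, by \eqref{eq:mean}.

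Apply Lemma~\ref{lem:equi} with the vector $s$ of (S5) as target. It gives $t\in J$ and $s'\in\spn\{u_i:i\in P\setminus I\}$ with $\td{\sum_{i\in I}g_i(t)u_i+s'-s}\le\varepsilon$. Fix a witness for this $t$ whose $(y_i)_{i\in I}$ is so close to $g(t)$ that
\begin{equation}\label{eq:phase}
\Big|\sum_{i\in I}y_iu_i+s'-s\Big|_{2\pi}\le2\varepsilon.
\end{equation}

\smallskip\noindent{\bf Step 3: absorbing the level.} Using this witness, put
\[a'=a+\lambda_1v_1,\quad w_i'=w_it^{v_{1i}},\quad b'=b+\sum_{i\in I}y_iu_i,\quad B'=2\|v_1\|\lambda_1.\]
Keep levels $2,\dots,r$, and replace $P$ by $P\setminus I$. Conditions (S1) and (S2) hold because $\Theta$ does. Condition (S4) follows from \eqref{eq:big} and $\lambda_j\le R_j$.

For (S5), the intervals of Step 1 give $\|a-\log w\|\le\eta+\varepsilon$ and $\|b-b^*\|\le\varepsilon$. They also give $\|v_1\|\,|\lambda_1-\log t|\le V(1/q+\varepsilon/V)\le2\varepsilon$. Hence $\|a'-\log w'\|\le\eta+3\varepsilon$, and by \eqref{eq:phase}, $\td{b'+s'-\tau}\le\eta+3\varepsilon$.

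For (S3), note that $\lambda_1\ge MB-1\ge99B$. So $B'\ge G$ and $\|a'\|\le\|v_1\|\lambda_1+B+1\le B'$. For $i\in I$ we have $y_i=w_i'\le e^{\|a'\|+2}$, and therefore
\[\|b'\|\le2^B+1+mG^me^{\|a'\|+2}\le e^{\|v_1\|\lambda_1+3B}\le2^{B'}.\]
Finally, $\lambda_2\ge MB'$ by (S2).\qed
\end{proof}

\subsection{The Complexity Bounds}

We say that $\delta$-SMT is in a class if some language in the class contains all pairs $(\varphi,\delta)$ with $\varphi$ true, and only pairs with $\varphi^\delta$ true. Rational numbers, including $\delta$, are written in binary. A sentence is {\em sine-bounded} if each atom $y=\sin(x)$ is conjoined with a rational bound on $|x|$. Its other variables, including the arguments of $\exp$, may be unbounded.

\begin{theorem}[Complexity]\label{thm:comp}
Let the functions in $\F$ be $\mathsf{PSPACE}$-computable.
\begin{enumerate}
\item Unbounded $\delta$-SMT over $\R_\F$ is in $\mathsf{NEXP}$.
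\item For sine-bounded sentences it is in $\mathsf{PSPACE}$.
\item If the functions in $\F$ are $\mathsf P$-computable, then for sine-bounded sentences it is $\exists\R$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varepsilon=2^{-\ell}$ be the largest power of $1/2$ with $3(2|\varphi|+2)\varepsilon\le\min(\delta,1)$. We describe a nondeterministic algorithm.

{\em Reduction to a core system.} Move the quantifiers to the front, and guess one disjunct of each disjunction. This leaves a conjunction of atoms.

For an atom $y=f(x)$, guess a rational point $\tilde x\in\dom(f)$ of polynomial length, and compute $\tilde y$ within $\varepsilon$ of $f(\tilde x)$. Replace the equation by $\|x-\tilde x\|<2^{-m_f(\ell)}$ and $|y-\tilde y|\le2\varepsilon$. These constraints imply $|y-f(x)|\le4\varepsilon$, and a true solution satisfies them for a suitable guess. Treat sine atoms with bounded arguments in the same way. This is possible because sine is $1$-Lipschitz and can be evaluated at rationals in polynomial time.

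For each other sine atom, copy its argument into a new variable $\theta_i$. Guess $\tau_i\in\varepsilon\Z\cap[0,7]$, compute $\tilde y$ within $\varepsilon$ of $\sin\tau_i$, and replace the atom by $|y-\tilde y|\le2\varepsilon$. Copy the two variables of each exponential atom into a new pair $(x_i,y_i)$, and add $m$ spare pairs. Reduce the polynomial atoms to degree $2$ with auxiliary variables.

The result is a core system with $n\le2|\varphi|$ and $L$ polynomial in the input length. If $\varphi$ is true, then for some guess this system has a solution.

{\em Testing for a scaled solution.} Guess the discrete data and an integer $B\in[G,16MGV]$. All of these have $\poly(L)$ bits. By repeated squaring, $\sigma$ and (S1)--(S4) can be written with $\poly(L)$ variables and quadratic atoms. We replace (S5) by two polynomial conditions.

First, put $Q=8B^2/\varepsilon$ and $W_i=(1+a_i/Q)^Q$, and require $|w_i-W_i|\le\varepsilon W_i/2$. Since $|\log W_i-a_i|\le a_i^2/Q\le\varepsilon/8$, this holds when $w=\exp(a)$, and it implies $\|a-\log w\|\le2\varepsilon$. It too has polynomial size, by repeated squaring.

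Second, if $m>0$, guess $\nu\in\Z^m$ with $\|\nu\|\le4^B$, and compute a rational $\tilde\pi$ within $\varepsilon4^{-B}/2$ of $\pi$. With new real variables $s_i$, require
\[\Big\|b+\sum_{i\in P}s_iu_i-\tau-2\tilde\pi\nu\Big\|\le2\varepsilon.\]
This implies the second half of (S5) with error $3\varepsilon$. Conversely, if that half holds with error $\varepsilon$, reduce the coefficients of $s$ modulo $2\pi$. The nearest lattice point $2\pi\nu$ then has norm at most $2^B+7mG^m+8\le4^B$, so the condition holds for some guess.

Let $\Psi$ be the resulting existential sentence over the ordered field of reals. The algorithm accepts if $\Psi$ is true.

{\em Correctness.} If $\varphi$ is true, some run accepts by Lemma~\ref{lem:scale}. If a run accepts, its core system has a scaled solution with error $3\varepsilon$. Apply Lemma~\ref{lem:level} until no level remains. The error never exceeds $\eta=3(n+1)\varepsilon\le1$. We obtain a point satisfying $\sigma$ with $\|x-\log y\|\le\eta$ and $\td{\theta-\tau}\le\eta$. There each chosen transcendental atom holds with error at most $\eta+3\varepsilon\le\delta$, and each chosen polynomial atom holds exactly. So $\varphi^\delta$ is true.

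{\em Running time.} The sentence $\Psi$ has $\poly(L)$ variables and quadratic atoms, with coefficients of length $2^{\poly(L)}$. Proposition~\ref{prop:qe} decides it in time $2^{\poly(L)}$, which proves (1).

For sine-bounded sentences $m=0$, so all guesses and $\Psi$ itself have polynomial length. Part (2) follows from $\exists\R\subseteq\mathsf{PSPACE}$~\cite{Can} and Savitch's theorem. In (3), the guesses and a real witness for $\Psi$ are verified in polynomial time on a real RAM, which gives membership in $\exists\R$~\cite{EHM}. Hardness holds because $\varphi^\delta=\varphi$ when all atoms are polynomial.\qed
\end{proof}

\begin{corollary}\label{cor:exp}
There is a polynomial-time map from pairs $(\varphi,\delta)$, where $\varphi$ is an unbounded $\Sigma_1$-sentence in $+,\times,\exp$, to existential sentences $\varphi^*$ in $+,\times$ such that $\varphi\Rightarrow\varphi^*\Rightarrow\varphi^\delta$.
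\end{corollary}
\begin{proof}
This restates membership in $\exists\R$ in part (3), for $\F=\emptyset$.\qed
\end{proof}

Recent preprints place $\exists\R$ in the counting hierarchy~\cite{Mei,OAI}. That bound carries over to part (3), but none of our proofs uses it.

\section{Applications}\label{sec:app}

\paragraph{Model Checking and Invariant Validation.} The flow of a linear differential equation with rational coefficients is built from polynomials, exponentials and sines. Hence the following can now be $\delta$-decided with no bounding box and no time horizon: reachability within a given number of jumps in a hybrid system with such flows and elementary guards, and failure of an elementary invariant to be inductive. An answer $\mathsf{unsat}$ is a proof of the corresponding safety property. An answer $\delta$-$\mathsf{sat}$ shows that errors of size $\delta$ in evaluating the transcendental functions suffice to violate it. For networks with logistic, $\tanh$ or softmax units and unbounded inputs, only $\exp$ is needed, so Corollary~\ref{cor:exp} reduces the question to a single polynomial query.

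\paragraph{Theorem Proving.} Call a sentence $\varphi$ {\em robustly true} if the $\delta$-weakening of a standard form of $\neg\varphi$ is false for some $\delta>0$. Running the algorithm of Theorem~\ref{thm:dec} on $\neg\varphi$ with $\delta=1,\frac12,\frac14,\dots$ proves every robustly true sentence, whatever its quantifiers, and produces a formal proof from $T$. For example, $\forall t\ge0\,\big(te^{-t}(2+\sin t^2)<2\big)$ is proved by the time $\delta\le1/10$.

\section{Conclusion}

For the elementary functions, $\delta$-decidability does not depend on bounded variables. Once each transcendental function value carries a small error, the full first-order theory is $\delta$-decidable, the existential fragment is in $\mathsf{NEXP}$, and unbounded exponentiation adds nothing to the complexity of polynomial arithmetic. These results do not settle the exact decidability of the real exponential field. We leave open whether the $\mathsf{NEXP}$ bound is tight, what complexity bounds hold under quantifier alternation, and whether scaled solutions can guide a practical solver.

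\end{document}
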